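# A short proof that SLE has Minkowski content

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Lawler–Rezaei theorem on the Minkowski content of chordal $\mathrm{SLE}_\kappa$, with all of its conclusions and for all $0<\kappa<8$. No one-point or two-point estimate is assumed. The main step replaces Beffara's two-point estimate, and the crosscut arguments built on it, by an Itô computation: the covariation of two Green's function martingales is dominated by the negative drift of the geometric mean of two explicit one-point supermartingales.

## 1. Introduction

Fix $0<\kappa<8$ and put
$$a=2/\kappa,\qquad b=4a-1,\qquad d=1+\kappa/8,\qquad q=2-d=\frac b{4a}.$$
Then $0<q<\min(1,b)$. Let $\gamma$ be chordal $\mathrm{SLE}_\kappa$ from $0$ to $\infty$ in $\mathbb H$, parametrized by capacity, with completed filtration $(\mathcal F_t)$. We also write $\gamma$ for its range. Put $\gamma_t=\gamma[0,t]$, and let $H_t$ be the unbounded component of $\mathbb H\setminus\gamma_t$. Define
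$$\operatorname{Cont}(A)=\lim_{\varepsilon\downarrow0}\varepsilon^{-q}\operatorname{Area}\{z:\operatorname{dist}(z,A)\le\varepsilon\},\qquad J_\varepsilon(z)=\varepsilon^{-q}\mathbf 1\{\operatorname{dist}(z,\gamma)\le\varepsilon\}.$$
Integrals $dz$ are with respect to area.

**Theorem** (Lawler–Rezaei [LR, Theorem 1.1]).

**(A)** *For distinct $z,w\in\mathbb H$, the limits $G(z)=\lim_{\varepsilon\downarrow0}\mathbb EJ_\varepsilon(z)$ and $G(z,w)=\lim_{\varepsilon\downarrow0}\mathbb E[J_\varepsilon(z)J_\varepsilon(w)]$ exist. Moreover, $G(z)=c_*(\operatorname{Im}z)^{-q}(\sin\arg z)^b$ with $0<c_*<\infty$.*

**(B)** *Almost surely, $\Theta_t=\operatorname{Cont}(\gamma_t)$ exists for all $t$, is strictly increasing, and satisfies*
$$\Theta_t-\Theta_s=\operatorname{Cont}(\gamma[s,t])=\operatorname{Cont}(\gamma(s,t]\cap H_s)\qquad(0\le s<t).$$
*On bounded intervals, $\Theta$ is Hölder continuous of every order less than $\alpha_0d/2$, where*
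$$\alpha_0=\min\Big\{\frac12,\ 1-\frac{\kappa}{24+2\kappa-8\sqrt{8+\kappa}}\Big\}>0.$$

**(C)** *Let $D\subset\mathbb H$ be a bounded open set whose boundary has zero area, for example a domain with piecewise smooth boundary. Then*
$$\mathbb E\operatorname{Cont}(\gamma\cap D)=\int_DG(z)\,dz,\qquad \mathbb E[\operatorname{Cont}(\gamma\cap D)^2]=\iint_{D^2}G(z,w)\,dz\,dw<\infty,$$
$$\mathbb E[\operatorname{Cont}(\gamma\cap D)\mid\mathcal F_t]=\operatorname{Cont}(\gamma_t\cap D)+\int_DG_{H_t}(z;\gamma(t),\infty)\,dz .$$

Here $G_{H_t}(z;\gamma(t),\infty)=|f'(z)|^qG(f(z))$, where $f:H_t\to\mathbb H$ is conformal and sends $\gamma(t),\infty$ to $0,\infty$. It is zero off $H_t$.

### Previous proofs

The natural parametrization was constructed by Lawler and Sheffield [LS] for a range of $\kappa$, and by Lawler and Zhou [LZ] for all $\kappa<8$. The theorem identifies it with Minkowski content.

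The proof in [LR] starts from Beffara's two-point estimate [B], in the form proved by Lawler and Werness [LW]. It adds a four-case analysis of crosscuts, using excursion measure, the Beurling estimate and the boundary estimate of [AK]. For the existence of $G(z,w)$ it adapts [LW] and uses escape estimates for two-sided radial SLE [La]. Additivity in time needs a further multiscale argument.

The later treatments I know of keep this foundation. Rezaei and Zhan [RZ1, RZ2] proved sharp multi-point bounds and the existence of all multi-point Green's functions, again by crosscut arguments. Wei and Dai [WD] simplified parts of [LR] in a spherical setting, taking the one-point estimate of [LR] and the bounds of [RZ1] as inputs. The recent papers [PS] and [Z2] build on [LR].

### What is new

The theorem is not new, but the proof is. It uses none of the estimates just listed. It has three new ingredients.

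1. **A two-point estimate from Itô's formula** (Section 4). This includes the power saving for approaching both points before reaching either.
2. **A single asymptotic formula** (Section 5). It gives the existence of $G(z,w)$, the $L^2$ convergence and the almost sure convergence, up to the real line.
3. **Additivity by Fubini's theorem** (Section 6). No estimate on returns of the curve is needed.

Our bound on $G(z,w)$ has diagonal exponent slightly worse than the sharp value $q$. The theorem does not need the sharp value.

Several ideas are borrowed. The $L^2$ Cauchy strategy is from [LR], and Section 3 streamlines their one-point argument. Schramm and Zhou [SZ] used products and level sets of Green's martingales for two *boundary* points, and expressed the hope that this would lead to a simpler proof of Beffara's theorem. Inequality (4.3) is a form of the classical two-point distortion theorem. Treating Minkowski content through vague convergence of measures follows Zhan [Z1].

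### Results we quote

Besides stochastic calculus, Koebe's theorems, Harnack's inequality and basic facts on Gegenbauer polynomials, we use the following.

- **(F1)** [RS] SLE is a continuous transient curve, with $\gamma[t,\infty)\subset\overline{H_t}$. It has the scaling and domain Markov properties. Conformal maps $\mathbb H\to H_t$ fixing $\infty$ extend continuously to $\overline{\mathbb H}$. For $\kappa<8$, a given nonzero real point is almost surely not on $\gamma$.
- **(F2)** [Li, JL] On bounded intervals, $\gamma$ is almost surely Hölder continuous of every order less than $\alpha_0$. This is used only for the Hölder assertion.
- **(F3)** [P, Chapter 2] If a conformal map of $\mathbb H$ extends continuously to $\overline{\mathbb H}$, then at most countably many points have three or more preimages. This is a consequence of Moore's triod theorem.

## 2. Notation

Let $\partial_tg_t=a/(g_t+B_t)$ be the Loewner flow, with $B$ a standard Brownian motion. For $z\in\mathbb H$, the process $Z_t=g_t(z)+B_t$ solves $dZ=(a/Z)\,dt+dB$ until the time $\zeta_z$ at which $z$ leaves $H_t$. Write $y=\operatorname{Im}z$ and
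$$r=|Z|,\quad Y=\operatorname{Im}Z,\quad \theta=\arg Z,\quad S=\sin\theta,\quad u=\operatorname{Re}(1/Z),\quad \Upsilon=Y/|g_t'(z)|.$$
Then $u^2=(1-S^2)/r^2$, and
$$d\log Y=-\frac a{r^2}dt,\qquad d\log\Upsilon=-\frac{2aS^2}{r^2}dt,\qquad d\log r=\frac{(a-\frac12)(1-2S^2)}{r^2}dt+u\,dB. \tag{2.1}$$
In particular, $Y$ and $\Upsilon$ decrease, and
$$d\log(Y/\sqrt\Upsilon)=-au^2dt,\qquad\text{so}\qquad Y^2\le y\Upsilon. \tag{2.2}$$
For real $x,m$, Itô's formula gives
$$\frac{d(\Upsilon^{-x}S^m)}{\Upsilon^{-x}S^m}=\frac{(4ax-m)S^2-m(b-m)(1-S^2)}{2r^2}\,dt-mu\,dB. \tag{2.3}$$
Hence
$$M_t(z)=c_*\Upsilon_t^{-q}S_t^b\qquad\text{satisfies}\qquad dM=-buM\,dB.$$
The constant $c_*$ will be fixed in Lemma 1. Then $M_t(z)=G_{H_t}(z;\gamma(t),\infty)$.

The *drift* of an Itô process is its $dt$ coefficient. Nonnegative processes defined on $[0,\zeta)$, where $\zeta=\zeta_z$ or $\zeta_z\wedge\zeta_w$, are set to zero on $[\zeta,\infty]$. If such a process $X$ has drift at most $\Phi^+-\Phi^-$, with $\Phi^\pm\ge0$, then localization and Fatou's lemma give
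$$\mathbb EX_\sigma+\mathbb E\int_0^{\sigma\wedge\zeta}\Phi^-dt\le X_0+\mathbb E\int_0^{\sigma\wedge\zeta}\Phi^+dt \tag{2.4}$$
for every stopping time $\sigma$. In the same way, $M$ is a supermartingale.

Define, with $\inf\emptyset=\infty$,
$$\tau_\varepsilon(z)=\inf\{t:|\gamma(t)-z|\le\varepsilon\},\qquad T_\delta(z)=\inf\{t<\zeta_z:\Upsilon_t\le\delta\}.$$
The conformal radius of $H_t$ at $z$ is $2\Upsilon_t$, so
$$\Upsilon_t/2\le\operatorname{dist}(z,\partial H_t)\le2\Upsilon_t. \tag{2.5}$$
Suppose that $\varepsilon<y$ and $t<\tau_\varepsilon<\infty$. The closed disc $\overline B(z,\varepsilon)$ misses $\mathbb R\cup\gamma_t$ and is hit later, so it lies in $H_t$. With (2.5), this shows that
$$\varepsilon<y,\ \tau_\varepsilon<\infty\quad\Longrightarrow\quad \tau_\varepsilon\le\zeta_z\ \text{ and }\ T_\delta<\tau_\varepsilon\text{ for all }\delta>2\varepsilon. \tag{2.6}$$

Constants $c,C$, and those implicit in $O(\cdot)$, depend only on $\kappa$ and, from Section 4 on, the parameters $R,p$ fixed there.

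## 3. One point

**Lemma 1.** *There is a choice of $c_*\in(0,\infty)$ such that the following hold for all $z\in\mathbb H$ and all stopping times $\sigma$.*

*(a) On $\{\sigma<\zeta_z,\ \varepsilon\le\Upsilon_\sigma/16\}$,*
$$\mathbb E[J_\varepsilon(z)\mid\mathcal F_\sigma]=M_\sigma\big(1+O(\sqrt{\varepsilon/\Upsilon_\sigma})\big).$$

*(b) If $\varepsilon<y$ and $0<h\le1/2$, then on $\{\sigma\le\tau_\varepsilon,\ \sigma<\infty\}$,*
$$\mathbb P(\tau_{(1-h)\varepsilon}<\infty\mid\mathcal F_\sigma)\le Ch^{-2-b}\varepsilon^qM_\sigma .$$

*Proof.* (a) We first recall the standard computation for the conformal radius (see [LW, LZ]). In the clock $s=\int S^2r^{-2}dt$ we have $\Upsilon=ye^{-2as}$ and
$$d\theta=(1-2a)\cot\theta\,ds+dW,$$
where $W$ is a Brownian motion. The clock runs until $\theta$ leaves $(0,\pi)$. Indeed, if it stopped earlier, $\int r^{-2}dt$ would be finite. Then $Y$ would stay bounded below, forcing $\zeta_z=\infty$, while $r=Y/S$ would stay bounded. This is a contradiction.

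Weighting by $M$ changes the drift of $\theta$ to $2a\cot\theta$. The new diffusion never leaves $(0,\pi)$, since $2a>1/2$. Its transition density is
$$\sin^{4a}\theta\sum_{n\ge0}e^{-n(n+4a)s/2}\phi_n(\theta_0)\phi_n(\theta),$$
where the $\phi_n$ are the normalized Gegenbauer polynomials of index $2a$ in $\cos\theta$. Their sup norms grow polynomially. So the density is $c\sin^{4a}\theta\,(1+O(e^{-2as}))$ when $e^{-2as}\le1/2$. Undoing the weighting gives, for $\delta\le\Upsilon_\sigma/2$,
$$\mathbb P(T_\delta<\infty,\ \theta_{T_\delta}\in d\theta\mid\mathcal F_\sigma)=(\delta/\Upsilon_\sigma)^qS_\sigma^b\,\big(1+O(\delta/\Upsilon_\sigma)\big)\,c\sin\theta\,d\theta. \tag{3.1}$$

For $0<v\le1/4$, let $\Delta$ be the image of $\overline B(0,v)$ under a Riemann map from the unit disc to $H_{T_\delta}$ that sends $0$ to $z$. Given $\mathcal F_{T_\delta}$, the probability that $\gamma$ hits $\Delta$ depends only on $v$ and $\theta_{T_\delta}$. Denote its integral against $c\sin\theta\,d\theta$ by $(2v)^q\,\Pi(v)$.

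By the growth theorem, $\Delta\supset\overline B(z,\varepsilon)$ if $\delta=\varepsilon(1+v)^2/(2v)$, and $\Delta\subset\overline B(z,\varepsilon)$ if $\delta=\varepsilon(1-v)^2/(2v)$. For $\varepsilon\le v\Upsilon_\sigma/4$, (2.6) and (3.1) therefore give
$$(1-v)^{2q}\Pi(v)\Big(1-\frac{C\varepsilon}{v\Upsilon_\sigma}\Big)\le\frac{\mathbb E[J_\varepsilon(z)\mid\mathcal F_\sigma]}{\Upsilon_\sigma^{-q}S_\sigma^b}\le(1+v)^{2q}\Pi(v)\Big(1+\frac{C\varepsilon}{v\Upsilon_\sigma}\Big). \tag{3.2}$$
The middle term is positive by (2.5) and (3.1), so $0<\Pi(v)<\infty$. Take $\sigma=0$, and let $\varepsilon\to0$ and then $v\to0$. We find that the middle term has a limit $c_*\in(0,\infty)$ and that $\Pi(v)=c_*(1+O(v))$. In particular, $c_*$ depends only on $\kappa$. Now take $v=\sqrt{\varepsilon/\Upsilon_\sigma}$ in (3.2).

(b) The open disc $B(z,\varepsilon)$ misses $\mathbb R\cup\gamma_\sigma$. We may assume that it lies in $H_\sigma$, since otherwise it is never entered. By (a), we may also assume that $\Upsilon_\sigma<16\varepsilon$. Then $S_\sigma^b\le C\varepsilon^qM_\sigma$.

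Cover $\overline B(z,(1-h)\varepsilon)$ by $Ch^{-2}$ discs of radius $h\varepsilon/32$ with centers $\xi$ in that set. Since $\Upsilon_\sigma(\xi)\ge h\varepsilon/2$, part (a) bounds the probability of hitting each disc by $CS_\sigma(\xi)^b$. Harnack's inequality for $\arg Z_\sigma$ and $\pi-\arg Z_\sigma$ in $B(z,\varepsilon)$ gives $S_\sigma(\xi)\le CS_\sigma(z)/h$. Sum over the discs. ∎

## 4. The two-point estimate

Fix $R\ge1$ and let $D_R=\{z\in\mathbb H:|z|\le R\}$. Fix $p$ with $q<p<\min(1,b,2q)$, and put
$$x=2q-p\in(0,q),\qquad m=b-p\in(0,b),\qquad K(z,w)=\big(|z-w|\min(\operatorname{Im}z,\operatorname{Im}w)\big)^{-p}.$$
Since $p<1$, the kernel $K$ is integrable on $D_R^2$. In Sections 4 and 5 all points lie in $D_R$, so $Y\le R$.

**Lemma 2.** *There are $\Lambda>0$ and $\eta\in(0,p-q]$ such that*
$$V=Y^{-2\eta}\,\Upsilon^{-x}(S^m+\Lambda S^b)$$
*has drift at most $-cV/r^2$. Moreover, $V_0\le Cy^{-p}$.*

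*Proof.* By (2.3), the drift of $\Upsilon^{-x}(S^m+\Lambda S^b)$ is
$$\frac{\Upsilon^{-x}S^m}{2r^2}\Big[-mp+(4ax-m+mp)S^2-4a(q-x)\Lambda S^{p+2}\Big].$$
For small $S$, the bracket is at most $-mp/2$, whatever $\Lambda>0$ is. For the remaining $S$, the same holds once $\Lambda$ is large. Since $S^m+\Lambda S^b\le(1+\Lambda)S^m$, this proves the drift bound without the factor $Y^{-2\eta}$. That factor adds $2a\eta V/r^2$ to the drift, which is harmless for small $\eta$. The bound on $V_0$ follows from $x+2\eta\le p$. ∎

**Proposition 3.** *For distinct $z,w\in D_R$ and every stopping time $\sigma$,*
$$\mathbb E\Big[M_\sigma(z)M_\sigma(w)\max\big(Y_\sigma(z),Y_\sigma(w)\big)^{-\eta}\Big]\le CK(z,w). \tag{4.1}$$

*Proof.* In this proof, subscripts $1$ and $2$ refer to $z$ and $w$. Put $\zeta=\zeta_z\wedge\zeta_w$ and $Q=r_1^{-2}+r_2^{-2}$.

*Step 1: the geometric mean.* The function $\sqrt{v_1v_2}$ is concave, so its Itô correction is nonpositive. By Lemma 2, $\sqrt{V_1V_2}$ therefore has drift at most $-cQ\sqrt{V_1V_2}$. By (2.4),
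$$\mathbb E\int_0^\zeta Q\sqrt{V_1V_2}\,dt\le C\min(y_1,y_2)^{-p}. \tag{4.2}$$

*Step 2: distortion.* The Loewner equation gives
$$d\log\big(|Z_1-Z_2||Z_1-\overline{Z_2}|\big)=-a\operatorname{Re}\Big(\frac1{Z_1Z_2}+\frac1{Z_1\overline{Z_2}}\Big)dt=-2au_1u_2\,dt.$$
Combining this with (2.2),
$$d\log\frac{Y_1Y_2}{\sqrt{\Upsilon_1\Upsilon_2}\,|Z_1-Z_2||Z_1-\overline{Z_2}|}=-a(u_1-u_2)^2dt\le0.$$
At time zero the fraction is at most $1/(2|z-w|)$. Also $|Z_1-Z_2||Z_1-\overline{Z_2}|\le2(r_1^2+r_2^2)$. Hence
$$\frac{S_1S_2}{\sqrt{\Upsilon_1\Upsilon_2}}\le\frac{r_1r_2Q}{|z-w|}. \tag{4.3}$$

Since $(p+x)/2=q$ and $p+m/2\le b$, we have
$$M_iY_i^{-\eta}\le c_*\big(S_i/\sqrt{\Upsilon_i}\big)^p\sqrt{V_i},\qquad i=1,2.$$
Multiply these two inequalities and apply (4.3). Because $r_1r_2Q\ge2$ and $p<1$, we may replace $(r_1r_2Q)^p$ by $r_1r_2Q$. This yields
$$\frac{M_1M_2(Y_1Y_2)^{-\eta}}{r_1r_2}\le\frac{C}{|z-w|^p}\,Q\sqrt{V_1V_2}. \tag{4.4}$$

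*Step 3: Itô's formula.* Put $N=M_1M_2Y_2^{-\eta}$. Then
$$dN/N=(b^2u_1u_2+a\eta r_2^{-2})\,dt-b(u_1+u_2)\,dB.$$
To control the term $r_2^{-2}$, we multiply by $\chi=r_2^2/(r_1^2+r_2^2)$. As a function of $\log(r_2/r_1)$, its first two derivatives are bounded by $4\chi(1-\chi)$. By (2.1), the drift of $N\chi$ is thus
$$N\big[b^2u_1u_2\chi+a\eta\chi r_2^{-2}+O(\chi(1-\chi)Q)\big].$$
Now $|u_1u_2|\le(r_1r_2)^{-1}$ and $\chi r_2^{-2}=\chi(1-\chi)Q=(r_1^2+r_2^2)^{-1}$. So the drift is at most $CN/(r_1r_2)$. Since $Y_1\le R$, (2.4), (4.4) and (4.2) give
$$\mathbb E[N_\sigma\chi_\sigma]\le N_0+CK(z,w).$$

As $q+\eta\le p<b$, we have $M_0(z)y^{-\eta}\le c_*|z|^{-q-\eta}\le C|z|^{-p}$. Hence $N_0\le C(|z||w|)^{-p}\le CK(z,w)$. Finally, add the same estimate with $z$ and $w$ exchanged, and use $\chi Y_2^{-\eta}+(1-\chi)Y_1^{-\eta}\ge\max(Y_1,Y_2)^{-\eta}$. ∎

We need one more consequence of Lemma 2. It says that a process with bounded coefficients hardly moves during the final approach to $z$.

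**Lemma 4.** *Let $F$ be an Itô process such that $F$, its drift and its diffusion coefficient are bounded in absolute value by $L$. Let $\delta\le y$ and $T=T_\delta(z)$. For every stopping time $\sigma\ge T$,*
$$\mathbb E\big[M_\sigma(z)\,|F_\sigma-F_T|\big]\le CL\,\delta^{x/4}y^{-p}.$$

*Proof.* From time $T$ on, (2.2) gives
$$Mr^p=c_*\Upsilon^{-q}S^mY^p\le C\Upsilon^{-x/2}S^m\le C\delta^{x/2}V.$$
Let $T'$ be the first time in $[T,\zeta_z)$ at which $r\ge1$. Since $M$ and $V$ are supermartingales,
$$\mathbb E[M_\sigma;\sigma>T']\le\mathbb EM_{T'}\le C\delta^{x/2}V_0 .$$
On $[T,T')$ we have $r<1$, so the drift of $M(F-F_T)^2$ is at most
$$CL^2M/r\le CL^2Mr^{p-2}\le CL^2\delta^{x/2}V/r^2.$$
By Lemma 2 and (2.4), $\mathbb E\int Vr^{-2}dt\le CV_0$. Apply (2.4) to $M_t(F_t-F_{t\wedge T})^2$ at time $\sigma\wedge T'$, and add the contribution of $\{\sigma>T'\}$. We get
$$\mathbb E[M_\sigma(F_\sigma-F_T)^2]\le CL^2\delta^{x/2}y^{-p}.$$
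Conclude by Cauchy–Schwarz and $\mathbb EM_\sigma\le M_0\le Cy^{-p}$. ∎

## 5. The two-point Green's function

From now on, $\delta=\delta(\varepsilon)=\varepsilon^{(1+q)/2}$.

**Proposition 5.** *The limit $G(z,w)$ exists for distinct $z,w\in D_R$, and $G(z,w)\le CK(z,w)$. There are $\alpha\in(0,(1-q)/4]$ and $\varepsilon_0>0$ such that*
$$\big|\mathbb E[J_{\varepsilon_1}(z)J_{\varepsilon_2}(w)]-G(z,w)\big|\le C\varepsilon^\alpha K(z,w)$$
*whenever $\varepsilon\le\varepsilon_0$, $\varepsilon_1,\varepsilon_2\in[\varepsilon/2,\varepsilon]$ and $\operatorname{Im}z,\operatorname{Im}w\ge\delta$.*

*Proof.* Write $K=K(z,w)$, and note that $K\ge c(\operatorname{Im}z)^{-p}\ge cR^{-p}$. Define three small powers of $\varepsilon$, and the exponent $\alpha$, by
$$\lambda=\delta^{x/20},\qquad \ell=\lambda^{\eta/3},\qquad h=\ell^{1/(4+2b)}=\varepsilon^\alpha.$$
Since $\eta<1-q$, we have $\alpha\le(1-q)/4$, that is, $\sqrt{\varepsilon/\delta}\le h$. For small $\varepsilon$ we also have $32\varepsilon\le\delta$ and $R\delta\le\lambda^2$.

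*Step 1: hitting times at which $M$ is large.* For either of the two points and $\rho\in[\varepsilon/2,2\varepsilon]$, define
$$\sigma_\rho=\inf\{t\ge\tau_\rho:M_t\ge\ell\rho^{-q}\},\qquad I_\rho=\rho^{-q}\mathbf 1\{\sigma_\rho<\infty\}.$$
The purpose of this definition is the inequality
$$I_\rho\le M_{\sigma_\rho}/\ell. \tag{5.1}$$

Put $t_j=\tau_{(1-h)^j\rho}$. On $\{t_j<\sigma_\rho\}$ we have $M_{t_j}<\ell\rho^{-q}$, so Lemma 1(b) gives
$$\mathbb P(t_{j+1}<\infty\mid\mathcal F_{t_j})\le Ch^{-2-b}\ell=C\sqrt\ell .$$
Fix an integer $k$, independent of $\varepsilon$, such that $(C\sqrt\ell)^k\le\varepsilon^3$ for small $\varepsilon$. Iterating $k$ times,
$$\mathbb P\big(\tau_{(1-h)^k\rho}<\infty,\ \sigma_\rho=\infty\mid\mathcal F_{\tau_\rho}\big)\le\varepsilon^3\,\mathbf 1\{\tau_\rho<\infty\}. \tag{5.2}$$
Up to this error, $\{\sigma_\rho<\infty\}$ lies between the events of hitting the discs of radii $(1-h)^k\rho$ and $\rho$. By Lemma 1(a), for any stopping time $T$,
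$$\mathbb E[I_\rho\mid\mathcal F_T]=(1+O(h))M_T\qquad\text{on }\{\Upsilon_T\ge\delta\}. \tag{5.3}$$

Now fix $\rho_1,\rho_2\in[\varepsilon/2,2\varepsilon]$. Write $\sigma_1,I_1$ for these objects at $(z,\rho_1)$, and $\sigma_2,I_2$ for those at $(w,\rho_2)$.

*Step 2: when one point is reached, the other is still far away.* Fix a smooth $\psi:\mathbb R\to[0,1]$ that equals $0$ on $(-\infty,1]$ and $1$ on $[2,\infty)$. Put
$$\psi_1=\psi(Y_{\sigma_1}(w)/\lambda),\qquad\psi_2=\psi(Y_{\sigma_2}(z)/\lambda).$$
If $\psi_1>0$, then $\Upsilon_{\sigma_1}(w)\ge\lambda^2/R\ge\delta$ by (2.2), so $\sigma_1<\sigma_2$ by (2.5). Likewise, $\psi_2>0$ implies $\sigma_2<\sigma_1$. Hence
$$0\le\mathbb E[I_1I_2(1-\psi_1-\psi_2)]\le\mathbb E[I_1I_2;\ \sigma_1\le\sigma_2,\ Y_{\sigma_1}(w)\le2\lambda]+(\text{the symmetric term}).$$
If $\sigma_1<\infty$, then $Y_{\sigma_1}(z)\le\sqrt{R\delta}\le\lambda$, by (2.6) and (2.2). By (5.1), optional stopping for $M(w)$, and Proposition 3, the first term on the right is at most
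$$\ell^{-2}\,\mathbb E[M_{\sigma_1}(z)M_{\sigma_1}(w);\ Y_{\sigma_1}(w)\le2\lambda]\le C\ell^{-2}\lambda^\eta K=C\ell K.$$
Therefore
$$\mathbb E[I_1I_2]=\mathbb E[I_1I_2\psi_1]+\mathbb E[I_1I_2\psi_2]+O(hK). \tag{5.4}$$

*Step 3: the main terms do not depend on the radii.* Let $F_t=M_t(w)\psi(Y_t(w)/\lambda)$. While $Y_t(w)\ge\lambda$, we have $M_t(w)\le C\lambda^{-2}$ and $|Z_t(w)|\ge\lambda$. Afterwards $F=0$. So Lemma 4 applies with $L=C\lambda^{-4}$. Put $T=T_\delta(z)$, so that $T\le\sigma_1$ by (2.6). Then
$$\begin{aligned}
\mathbb E[I_1I_2\psi_1]&=(1+O(h))\,\mathbb E[I_1F_{\sigma_1}]&&\text{by (5.3) for }w\text{ at time }\sigma_1,\\
\mathbb E\big[I_1|F_{\sigma_1}-F_T|\big]&\le C\ell^{-1}\lambda^{-4}\delta^{x/4}K=C\ell^{-1}\lambda K\le ChK&&\text{by (5.1) and Lemma 4},\\
\mathbb E[I_1F_T]&=(1+O(h))\,\mathbb E[M_T(z)F_T]&&\text{by (5.3) for }z\text{ at time }T.
\end{aligned}$$
Let $\Gamma_\varepsilon$ be the sum of $\mathbb E[M_T(z)F_T]$ and the same quantity with $z$ and $w$ exchanged. It does not depend on $\rho_1,\rho_2$, and $\Gamma_\varepsilon\le CK$ by Proposition 3. With (5.4), we obtain
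$$\mathbb E[I_{\rho_1}(z)I_{\rho_2}(w)]=\Gamma_\varepsilon+O(hK). \tag{5.5}$$

*Step 4: conclusion.* Let $\varepsilon_1,\varepsilon_2\in[\varepsilon/2,\varepsilon]$ and $\rho_i=(1-h)^{-k}\varepsilon_i$. For small $\varepsilon$ we have $\rho_i\le2\varepsilon$. By (5.2),
$$\mathbb E[I_{\varepsilon_1}(z)I_{\varepsilon_2}(w)]\le\mathbb E[J_{\varepsilon_1}(z)J_{\varepsilon_2}(w)]\le(1+Ch)\,\mathbb E[I_{\rho_1}(z)I_{\rho_2}(w)]+C\varepsilon .$$
By (5.5), the middle term is $\Gamma_\varepsilon+O(\varepsilon^\alpha K)$. In particular, $\rho\mapsto\mathbb E[J_\rho(z)J_\rho(w)]$ oscillates by at most $C\varepsilon^\alpha K$ on $[\varepsilon/2,\varepsilon]$. Summing over the scales $2^{-n}\varepsilon$ proves all the assertions. ∎

Lemma 1 and Proposition 5 prove part (A) of the theorem.

## 6. The content measure

Let $\mu_\varepsilon$ be the measure $J_\varepsilon(z)\,dz$ on $\mathbb C$. We extend $G$ and $M_t$ by zero outside $\mathbb H$.

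**Lemma 6.** *Almost surely, $\mu_\varepsilon$ converges vaguely to a Radon measure $\mu$ carried by $\gamma$. For $f\in C_c(\mathbb C)$, the convergence $\mu_\varepsilon(f)\to\mu(f)$ also holds in $L^2$. Moreover,*
$$\mathbb E\mu(dz)=G(z)\,dz,\qquad\mathbb E[\mu(dz)\mu(dw)]=G(z,w)\,dz\,dw. \tag{6.1}$$
*Almost surely, for every $R$ and $d'<d$ there is a finite random $C'$ such that*
$$\mu(A)\le C'(\operatorname{diam}A)^{d'/2}\qquad\text{for all Borel }A\subset\overline{D_R}. \tag{6.2}$$
*In particular, $\mu(\mathbb R)=0$ and $\mu$ has no atoms.*

*Proof.* Fix $f\ge0$ in $C_c(\mathbb C)$, and allow constants to depend on $f$. We have $J_\varepsilon\le\varepsilon^{-q}$, and $J_\varepsilon=0$ on $\{\operatorname{Im}z<-\varepsilon\}$. So, deterministically,
$$\int_{\operatorname{Im}z<\delta}fJ_{\varepsilon'}\,dz\le C\delta\varepsilon^{-q}\le C\varepsilon^\alpha\qquad(\varepsilon/2\le\varepsilon'\le\varepsilon). \tag{6.3}$$
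On $\{\operatorname{Im}z\ge\delta\}$, expand the square and apply Proposition 5. The four terms $G(z,w)$ cancel, and we get
$$\mathbb E[(\mu_\varepsilon(f)-\mu_{\varepsilon'}(f))^2]\le C\varepsilon^\alpha\qquad(\varepsilon/2\le\varepsilon'\le\varepsilon).$$
Thus $\mu_\varepsilon(f)$ converges in $L^2$, with mean square error $O(\varepsilon^\alpha)$.

These errors are summable along $\varepsilon_n=n^{-2/\alpha}$, so the convergence is almost sure along that sequence. Since $\varepsilon^q\mu_\varepsilon(f)$ is monotone in $\varepsilon$ and $\varepsilon_{n+1}/\varepsilon_n\to1$, it is almost sure as $\varepsilon\downarrow0$. A countable dense family of test functions gives vague convergence. The limit is carried by the closed set $\gamma$.

The identities (6.1) follow from the $L^2$ convergence, (6.3), Lemma 1(a) and Proposition 5. They imply $\mu(\mathbb R)=0$. Given $0<d'<d$, choose $p$ so close to $q$ that $p+d'<2$. Then
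$$\mathbb E\iint_{D_R^2}\frac{\mu(dz)\mu(dw)}{|z-w|^{d'}}\le C\iint_{D_R^2}\frac{K(z,w)}{|z-w|^{d'}}\,dz\,dw<\infty .$$
For $A\subset D_R$, the quantity $\mu(A)^2$ is at most $(\operatorname{diam}A)^{d'}$ times the random integral on the left. This gives (6.2). ∎

**Lemma 7.** *Fix $t>0$.*

*(a) The restriction of $\mu$ to $\gamma_t$ is $\mathcal F_t$-measurable. For every Borel set $D$,*
$$\mathbb E[\mu(D\setminus\gamma_t)\mid\mathcal F_t]=\int_DM_t(z)\,dz.$$

*(b) Almost surely, $\mu(\gamma_t\cap\gamma[t,\infty))=0$.*

*Proof.* (a) Put $X_\varepsilon(z)=\mathbb E[J_\varepsilon(z)\mathbf 1\{\tau_\varepsilon(z)>t\}\mid\mathcal F_t]$. Fix $z\in\mathbb H$. Along any sequence $\varepsilon\to0$, we have $X_\varepsilon(z)\to M_t(z)$ almost surely. This follows from Lemma 1(a) if $z\in H_t$, and from (2.6) otherwise.

For fixed $v\in(0,1/2)$ and $\varepsilon<y$, Lemma 1(b) gives
$$X_\varepsilon(z)\le Cv^{-2-b}M_t(z)+\varepsilon^{-q}\,\mathbb P(\tau_\varepsilon<\infty,\ \tau_{(1-v)\varepsilon}=\infty\mid\mathcal F_t).$$
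The first term is integrable. The mean of the second tends to $(1-(1-v)^q)G(z)\le vG(z)$. By dominated convergence, $\limsup_{\varepsilon\to0}\mathbb E|X_\varepsilon(z)-M_t(z)|\le vG(z)$. As $v$ is arbitrary, $X_\varepsilon(z)\to M_t(z)$ in $L^1$.

Since $\mathbb EX_\varepsilon(z)\le CG(z)$ for $y\ge\delta$, and by (6.3), we may integrate this limit in $z$. Let $\mu'_\varepsilon$ be the restriction of $\mu_\varepsilon$ to $\{z:\tau_\varepsilon(z)\le t\}$, which is $\mathcal F_t$-measurable. For $f\in C_c(\mathbb C)$ we obtain
$$\mu'_\varepsilon(f)=\mathbb E[\mu_\varepsilon(f)\mid\mathcal F_t]-\int fX_\varepsilon\,dz\ \longrightarrow\ \mathbb E[\mu(f)\mid\mathcal F_t]-\int fM_t\,dz\qquad\text{in }L^1.$$
Along a deterministic subsequence, $\mu'_\varepsilon$ therefore almost surely has a vague limit $\mu'$. This limit is $\mathcal F_t$-measurable, is carried by $\gamma_t$, and satisfies $\mu'\le\mu$ and
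$$\mathbb E[(\mu-\mu')(f)\mid\mathcal F_t]=\int fM_t\,dz .$$
By a monotone class argument, the identity extends to all nonnegative $\mathcal F_t\otimes\text{Borel}$-measurable $f$. Taking $f=\mathbf 1_{\gamma_t}$ gives $(\mu-\mu')(\gamma_t)=0$. Hence $\mu'=\mu|_{\gamma_t}$, which proves (a).

(b) We have $\gamma(t+\cdot)=\varphi\circ\tilde\gamma$, where $\varphi$ is the continuous extension of $Z_t^{-1}$ and $\tilde\gamma$ is an SLE independent of $\mathcal F_t$. By (F3), all but countably many $\xi\in\gamma_t$ have at most two preimages under $\varphi$. These preimages are real, and they are nonzero unless $\xi=\gamma(t)$. By (F1),
$$\mathbb P(\xi\in\gamma[t,\infty)\mid\mathcal F_t)=0$$
for all but countably many $\xi\in\gamma_t$. Integrate against the atomless, $\mathcal F_t$-measurable measure $\mu|_{\gamma_t}$ and apply Fubini's theorem. ∎

## 7. Proof of (B) and (C)

A point visited twice by the curve lies in $\gamma_t\cap\gamma[t,\infty)$ for some rational $t$. By Lemma 7(b), almost surely the set of such points is $\mu$-null. We work on this event and the almost sure event of Lemma 6.

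Let $A\subset\gamma$ be bounded, with closed $\varepsilon$-neighborhood $A^\varepsilon$. Let $U$ be an open set with $\gamma\cap U\subset A$. Then
$$\mu(U)\le\liminf_{\varepsilon\downarrow0}\varepsilon^{-q}\operatorname{Area}(A^\varepsilon)\le\limsup_{\varepsilon\downarrow0}\varepsilon^{-q}\operatorname{Area}(A^\varepsilon)\le\mu(\overline A). \tag{7.1}$$
To see this, let $f\in C_c(\mathbb C)$ take values in $[0,1]$. If $f$ is supported in $U$, then $\mu_\varepsilon(f)\le\varepsilon^{-q}\operatorname{Area}(A^\varepsilon)$ for small $\varepsilon$. If $f=1$ near $\overline A$, the reverse inequality holds for small $\varepsilon$. Vague convergence gives (7.1).

**Existence and additivity.** For $0\le s<t$, take $U=\mathbb H\setminus(\gamma_s\cup\gamma[t,\infty))$, which is open by transience. Then
$$\gamma\cap U\subset\gamma(s,t]\cap H_s\subset\gamma[s,t].$$
Every point of $\gamma[s,t]\setminus U$ is real, is visited twice, or is one of $\gamma(s),\gamma(t)$. So this set is $\mu$-null. By (7.1), simultaneously for all $s<t$,
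$$\operatorname{Cont}(\gamma[s,t])=\operatorname{Cont}(\gamma(s,t]\cap H_s)=\mu(\gamma[s,t]).$$
In particular, $\Theta_t=\mu(\gamma_t)$. Since $\gamma_s\cap\gamma[s,t]$ is also $\mu$-null, $\Theta_t-\Theta_s=\mu(\gamma[s,t])$.

**Hölder continuity.** On a bounded time interval, (6.2) gives $\Theta_t-\Theta_s\le C'(\operatorname{diam}\gamma[s,t])^{d'/2}$ for every $d'<d$. Apply (F2).

**Moments.** For $D$ as in (C), (6.1) gives $\mu(\partial D)=0$ almost surely. Apply (7.1) with $(A,U)=(\gamma\cap D,\,D)$ and with $(A,U)=(\gamma_t\cap D,\,D\setminus\gamma[t,\infty))$. This gives
$$\operatorname{Cont}(\gamma\cap D)=\mu(D),\qquad\operatorname{Cont}(\gamma_t\cap D)=\mu(\gamma_t\cap D). \tag{7.2}$$
The three formulas in (C) now follow from (6.1) and Lemma 7(a). The second moment is finite because $G(z,w)\le CK(z,w)$.

**Strict monotonicity.** By scaling, $\mathbb P(\Theta_t>0)$ does not depend on $t>0$. Letting $t\downarrow0$ and $t\uparrow\infty$ gives
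$$\mathbb P(\Theta_t>0\text{ for all }t>0)=\mathbb P(\mu\ne0).$$
The right side is positive by (6.1). By Blumenthal's zero–one law, the left side equals one.

Now fix rationals $0\le s<t$. As in Lemma 7(b), write $\gamma(s+\cdot)=\varphi\circ\tilde\gamma$ with $\varphi=Z_s^{-1}$. We have just shown that the content measure of $\tilde\gamma$ almost surely charges $\tilde\gamma[0,t-s]$, and it does not charge $\mathbb R$. By (7.2), $\operatorname{Cont}(\tilde\gamma[0,t-s]\cap D)>0$ for some rational disc $D$ with $\overline D\subset\mathbb H$. The map $\varphi$ is bi-Lipschitz near $\overline D$. So the image of this set, which lies in $\gamma[s,t]$, has positive lower Minkowski content. Hence $\Theta_t>\Theta_s$. This holds almost surely for all rational pairs, and so for all pairs. ∎

**Remark.** The measure $\mu$ is almost surely nonzero and has locally finite $d'$-energy for every $d'<d$. Frostman's criterion gives $\dim_H\gamma\ge d$, and finiteness of the content gives the reverse inequality. So the argument also reproves Beffara's dimension theorem for $\kappa<8$.
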